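\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{contract}{Contract}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the optimal bank monitoring contract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pag\`es and Possama\"i determined the optimal contract between investors and an impatient bank that monitors a pool of loans exposed to default contagion. We give a short, self-contained proof of their theorem. The value function is written as an average of concave functions along an affine flow, which settles its concavity and the free boundary together. That the incentive constraint binds is deduced from one comparison: an additional loan adds at most its first-best value. No second derivative is used. The argument also removes the two technical hypotheses of the original theorem, and it covers the single loan and the patient bank without separate treatment.
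\end{abstract}

\section{Introduction}

Since the work of DeMarzo and Fishman \cite{DF} and Sannikov \cite{San}, dynamic moral hazard problems are commonly solved by taking the agent's continuation utility as the state variable of a control problem. Pag\`es \cite{Pag} and Pag\`es and Possama\"i \cite{PP} did so for a bank which is paid by investors to monitor a pool of loans. The main theorem of \cite{PP} identifies the best contract under which the bank always monitors. Fees are paid only when the continuation utility sits at a threshold. Each default lowers this utility by the smallest amount that deters shirking, and the pool is liquidated at random when the utility is too low to absorb the penalty.

The difficulty of the theorem is analytic. Let $v_j(u)$ be the investors' value when $j$ loans remain and the bank is owed $u$, and let $b_j$ be the smallest penalty that deters shirking. The candidate for $v_j$ solves a free boundary problem driven by $v_{j-1}$. One has to show that it is concave and that
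\begin{equation}\label{key}
v_j'(u)\le v_{j-1}'(u-b_j),\qquad u\ge b_j ,
\end{equation}
which says that a larger penalty never helps the investors. In \cite{PP}, the equation is solved for an arbitrary boundary, the solution is maximized over the boundary, and concavity is obtained by following the second derivative across the kinks. Inequality \eqref{key} takes a further induction on second derivatives and an estimate involving a family of auxiliary functions. That estimate requires a hypothesis on the value functions themselves.

We replace these computations by two observations. First, the total surplus $w_j(u)=v_j(u)+u$ is a discounted integral of a concave function, frozen at its maximum, along an affine flow. Its concavity, its monotonicity and the location of the boundary can be read off this formula. Second, if $\mu/\alpha_j$ denotes the first-best value of the $j$th loan, then
\[
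v_j\le v_{j-1}+\mu/\alpha_j .
\]
This is proved by examining a maximum point of $v_j-v_{j-1}$, and it gives \eqref{key} in a few lines with no extra hypothesis. Since $w_j$ is bounded, the verification then needs no growth estimate and no transversality argument.

The model, the contract and the linear extension of the value function below $b_j$ are those of \cite{Pag,PP}. Our formula for $w_j$ is the variation of constants formula of \cite{PP}, written in the time variable. The treatment of incentives is Sannikov's \cite{San}, and we include the short proof of the part that we use. Working with total surplus is a familiar device, used for Poisson losses by Biais et al.\ \cite{BMRV}. Their model is stationary, so the same function appears before and after a loss and the analogue of \eqref{key} follows from concavity. Hern\'andez Santib\'a\~nez et al.\ \cite{HPZ} build on the theorem of \cite{PP} to add adverse selection. As far as we know, the comparison between $v_j$ and $v_{j-1}$ and its use to prove \eqref{key} are new.

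Section \ref{s:model} sets out the model. Section \ref{s:opt} constructs the value functions and the contract, and proves optimality. Section \ref{s:patient} specializes the result to a patient bank. The Appendix proves the properties of the value functions.

\section{The model}\label{s:model}

\subsection{Notations and preliminaries}

All parties are risk neutral. The bank discounts at rate $r\ge0$ and the investors do not discount. The pool starts with $I$ identical loans, each of which pays $\mu>0$ per unit time until it defaults. When $j$ loans remain and $k\in\{0,\dots,j\}$ of them are unmonitored, the bank enjoys a private benefit $Bk$ per unit time and defaults arrive at rate $\alpha_j(j+\varepsilon k)$. The constants $B$, $\varepsilon$ and $\alpha_j$ are positive. We put $b_0:=0$ and, for $1\le j\le I$,
\[
\lambda_j:=j\alpha_j,\qquad b_j:=\frac{B}{\varepsilon\alpha_j},\qquad c_j:=\lambda_jb_j=\frac{jB}{\varepsilon}.
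\]

The pool is liquidated at a time $\tau$ which is one of the default times, at the latest the last one. Let $N$ count the defaults up to and including $\tau$, and set
\[
H_t:=\one_{\{t\ge\tau\}},\qquad J_t:=(I-N_t)\one_{\{t<\tau\}} .
\]
The filtration $(\mathcal G_t)$ is the completed natural filtration of $(N,H)$. All processes are stopped at $\tau$.

\subsection{Description of the contracts}

A contract is a pair $(D,\theta)$. The cumulative payment $D$ to the bank is adapted, c\`adl\`ag and non-decreasing, with $D_0=0$. The predictable process $\theta$, with values in $[0,1]$, is the probability that the pool is maintained if a default occurs. It vanishes when one loan is left. Under the probability $\Pb$, which corresponds to full monitoring, $N$ and $H$ have intensities $\lambda_{J_{t-}}$ and $(1-\theta_t)\lambda_{J_{t-}}$ on $[0,\tau]$. In particular $\E[\tau]\le\sum_j1/\lambda_j<\infty$. We require $\E[D_\tau]<\infty$.

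A shirking process is a predictable process $k$ with $k_t\in\{0,\dots,J_{t-}\}$. By Girsanov's theorem for point processes \cite[Chapter VI, T2 and T3]{Bre}, both intensities are multiplied by $1+\varepsilon k_t/J_{t-}$ under the probability $\Pb^k$ defined by
\begin{equation}\label{density}
\frac{d\Pb^k}{d\Pb}:=\exp\Big(-\int_0^\tau\varepsilon\alpha_{J_t}k_t\,dt\Big)\prod_{t:\,\Delta N_t=1}\Big(1+\frac{\varepsilon k_t}{J_{t-}}\Big)\in\big(0,(1+\varepsilon)^I\big].
\end{equation}
The bank's utility under $k$, and the investors' utility under full monitoring, are
\[
u_0^k:=\E^{k}\Big[\int_0^\tau e^{-rt}(dD_t+Bk_t\,dt)\Big],\qquad
\Pi(D,\theta):=\E\Big[\int_0^\tau\mu J_t\,dt-D_\tau\Big].
\]
Monitoring is \emph{incentive-compatible} if $u_0^k\le u_0^0$ for every $k$.

\subsection{Economic assumptions}

We work throughout under two assumptions. The first expresses contagion and the second bounds the bank's impatience.

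\begin{assumption}\label{a:cont}
For $2\le j\le I$, we have $\alpha_j\le\alpha_{j-1}$, that is, $b_{j-1}\le b_j$.
\end{assumption}

\begin{assumption}\label{a:r}
For $1\le j\le I$, we have $rb_j\le j\mu$.
\end{assumption}

Both hold in \cite{PP}. The first is assumed there. As for the second, \cite{PP} assumes
\[
\frac r{\overline\alpha_j}\le\frac{\mu\varepsilon-B}{B}\,\frac{\varepsilon}{1+\varepsilon},
\]
where $\overline\alpha_j$ is the harmonic mean of $\alpha_1,\dots,\alpha_j$. Since $\overline\alpha_j\le j\alpha_j$, this gives $r/\lambda_j\le\mu\varepsilon/B$, which is Assumption \ref{a:r}.

\section{Optimal contracting}\label{s:opt}

\subsection{Incentive compatibility and limited liability}

The continuation utility of a bank that always monitors is the c\`adl\`ag process
\[
u_t:=\one_{\{t<\tau\}}\,\E\Big[\int_{(t,\tau]}e^{-r(s-t)}dD_s\Bigm|\mathcal G_t\Big].
\]
Thus $u_0=u_0^0$, and $U_t:=e^{-rt}u_t+\int_0^te^{-rs}dD_s$ is a uniformly integrable martingale. In the filtration of a multivariate point process, such a martingale is a stochastic integral with respect to the compensated components \cite[Chapter III, T9]{Bre}. This yields the promise-keeping equation
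\begin{equation}\label{PK}
du_t+dD_t=ru_t\,dt-h^1_t\big(dN_t-\lambda_{J_t}dt\big)-h^2_t\big(dH_t-(1-\theta_t)\lambda_{J_t}dt\big),
\end{equation}
with predictable penalties $h^1$ and $h^2$.

Following \cite{PP}, we call a contract \emph{admissible} if monitoring is incentive-compatible and \eqref{PK} holds with penalties that are a.s.\ integrable on $[0,\tau]$ and satisfy
\begin{equation}\label{LL}
h^1_t+h^2_t=u_{t-},\qquad u_{t-}-h^1_t\ge b_{J_{t-}-1}.
\end{equation}
The first condition leaves nothing to the bank at liquidation, and the second is limited liability. Given a reservation utility $x$, the investors maximize $\Pi$ over the set $\mathcal A(x)$ of admissible contracts with $u_0\ge x$.

Let $y_t:=u_{t-}-h^1_t=h^2_t\ge0$ be what the bank keeps if the pool survives a default at time $t$. Then \eqref{PK} becomes
\begin{equation}\label{dyn}
du_t=\big(ru_t+\lambda_{J_t}(u_t-\theta_ty_t)\big)dt-dD_t+(y_t-u_{t-})\,dN_t-y_t\,dH_t ,
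\end{equation}
and a default costs the bank $u_{t-}-\theta_ty_t$ on average.

\begin{lemma}\label{l:IC}
For an admissible contract, almost surely,
\begin{equation}\label{IC}
u_t-\theta_ty_t\ge b_{J_t}\quad\text{for a.e. }t<\tau,
\end{equation}
and $u_t\ge b_{J_t}$ for all $t<\tau$.
\end{lemma}

\begin{proof}
Let $k_t$ be the indicator of $\{t\le\tau,\ u_{t-}-\theta_ty_t<b_{J_{t-}}\}$, and put
\[
\widehat U_t:=U_t+\int_0^te^{-rs}Bk_s\,ds,\qquad
A_t:=\int_0^te^{-rs}\varepsilon\alpha_{J_s}k_s\big(b_{J_s}-u_s+\theta_sy_s\big)ds .
\]
The process $A$ is non-decreasing. Under $\Pb^k$ the default intensity is raised by $\varepsilon\alpha_{J}k$, and $B=\varepsilon\alpha_jb_j$, so \eqref{dyn} shows that $\widehat U-A$ is a $\Pb^k$-local martingale. The values of $\widehat U$ at stopping times are uniformly integrable under $\Pb$, hence under $\Pb^k$ by \eqref{density}. Localizing and passing to the limit gives
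\[
u_0^k=\E^k[\widehat U_\tau]=u_0+\E^k[A_\tau].
\]
Incentive compatibility forces $A_\tau=0$, which is \eqref{IC}. The last claim follows from $\theta y\ge0$ and right-continuity.
\end{proof}

\subsection{The HJB equations and the candidate contract}

By Fubini's theorem, $\E\int_0^\tau ru_t\,dt=\E\int_0^\tau(1-e^{-rs})\,dD_s=\E[D_\tau]-u_0$. The total surplus of a contract is therefore
\begin{equation}\label{surplus}
\Pi(D,\theta)+u_0=\E\Big[\int_0^\tau(\mu J_t-ru_t)\,dt\Big].
\end{equation}

Suppose that $j$ loans remain, that \eqref{IC} binds and that nothing is paid. Until the next default, the bank's utility then follows the flow
\[
\phi^j_t(u):=e^{rt}u+c_j\int_0^te^{rs}ds
\]
of the equation $\dot u=ru+c_j$. Payments can halt this flow at any level, and it is natural to halt it where surplus accrues fastest. This suggests the following recursion, started from $w_0:=0$ and $\gamma_0:=0$. For $j\ge1$, let
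\[
R_j(u):=j\mu-ru+\lambda_jw_{j-1}(u-b_j),\qquad u\ge b_j,
\]
let $\gamma_j$ be any maximizer of $R_j$ on $[b_j,b_j+\gamma_{j-1}]$, and define
\begin{equation}\label{defw}
w_j(u):=\int_0^\infty e^{-\lambda_jt}R_j\big(\phi^j_t(u)\wedge\gamma_j\big)\,dt\quad(u\ge b_j),
\qquad w_j(u):=\frac u{b_j}\,w_j(b_j)\quad(0\le u<b_j).
\end{equation}
Finally, set $v_j(u):=w_j(u)-u$. Primes always denote right derivatives.

\begin{proposition}\label{p:w}
The recursion is well defined, and the following hold for $1\le j\le I$.
\begin{itemize}
\item[\rm(i)] The point $\gamma_j$ maximizes $R_j$ on $[b_j,\infty)$. The function $w_j$ is continuous, concave and non-decreasing on $[0,\infty)$, and constant on $[\gamma_j,\infty)$. On $[b_j,\infty)$ it is $C^1$ and satisfies
\begin{equation}\label{ode}
(ru+c_j)\,w_j'(u)=\lambda_jw_j(u)-R_j(u\wedge\gamma_j).
\end{equation}
\item[\rm(ii)] We have $w_j(u)\le w_{j-1}(u)+\mu/\alpha_j$ for all $u\ge0$.
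\item[\rm(iii)] We have $w_j'(u)\le w_{j-1}'(u-b_j)$ for all $u\ge b_j$.
\end{itemize}
\end{proposition}

The proof is in the Appendix. We can now describe the contract of \cite{PP}.

\begin{contract}\label{c}
For $u\in[b_j,\gamma_j]$, let
\[
\delta^j(u):=(r\gamma_j+c_j)\one_{\{u=\gamma_j\}},\qquad
\theta^j(u):=1\wedge\frac{u-b_j}{b_{j-1}},\qquad
y^j(u):=(u-b_j)\vee b_{j-1},
\]
with the convention $\theta^1:=0$. The contract keeps an account $X$, started at a point of $[b_I,\gamma_I]$. While $j$ loans remain, it proceeds as follows.
\begin{itemize}
\item[\rm(i)] The account follows the flow $\phi^j$ until it reaches $\gamma_j$, and then stays there.
\item[\rm(ii)] The bank is paid at rate $\delta^j(X_t)$.
\item[\rm(iii)] At a default, the pool is maintained with probability $\theta^j(X_{t-})$, and then $X_t=y^j(X_{t-})$. Otherwise it is liquidated and $X_t=0$.
\end{itemize}
\end{contract}

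Since $\gamma_j\le b_j+\gamma_{j-1}$, we have $y^j(u)\in[b_{j-1},\gamma_{j-1}]$, so the account stays in $[b_{J_t},\gamma_{J_t}]$ before $\tau$. Since $w_{j-1}$ is linear on $[0,b_{j-1}]$, we also have
\begin{equation}\label{bind}
\theta^j(u)\,y^j(u)=u-b_j,\qquad \theta^j(u)\,w_{j-1}\big(y^j(u)\big)=w_{j-1}(u-b_j).
\end{equation}

\begin{corollary}\label{c:HJB}
Let $\theta\in[0,1]$, $y\ge0$ and $u\ge b_j+\theta y$. Then
\begin{equation}\label{HJB}
\big(ru+\lambda_j(u-\theta y)\big)w_j'(u)+\lambda_j\big(\theta w_{j-1}(y)-w_j(u)\big)+j\mu-ru\le0,
\end{equation}
with equality if $u\le\gamma_j$ and $(\theta,y)=(\theta^j(u),y^j(u))$.
\end{corollary}

\begin{proof}
The function $w_{j-1}$ is concave and vanishes at $0$. Together with Proposition \ref{p:w}(iii), this gives
\[
\theta w_{j-1}(y)\le w_{j-1}(\theta y)\le w_{j-1}(u-b_j)-(u-b_j-\theta y)\,w_j'(u).
\]
By \eqref{ode}, the left-hand side of \eqref{HJB} is thus at most
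\[
(ru+c_j)w_j'(u)-\lambda_jw_j(u)+R_j(u)=R_j(u)-R_j(u\wedge\gamma_j)\le0 .
\]
The case of equality follows from \eqref{bind}.
\end{proof}

\begin{remark}\label{r:same}
These are the objects of \cite{PP}. By \eqref{ode}, the function $v_j$ solves
\begin{equation}\label{odev}
\Big(1+\frac{ru}{c_j}\Big)v_j'(u)=\frac{v_j(u)-v_{j-1}(u-b_j)-\mu/\alpha_j}{b_j},\qquad b_j\le u\le\gamma_j,
\end{equation}
with $v_j'=-1$ on $[\gamma_j,\infty)$, which is the system considered there. The thresholds of \cite{PP} are $\gamma_1=b_1$ and, for $j\ge2$, points of $[b_j+b_{j-1},b_j+\gamma_{j-1}]$ at which $r/\lambda_j-1\in\partial v_{j-1}(\gamma_j-b_j)$. This inclusion says that $\gamma_j$ maximizes $R_j$. The penalties are $h^1=u-y^j(u)$ and $h^2=y^j(u)$.

The theorem of \cite{PP} carries two further hypotheses, namely, for $j\ge2$,
\begin{equation}\label{extra}
\frac r{\lambda_j}-1\le\frac{v_{j-1}(b_{j-1})}{b_{j-1}},\qquad
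\big(v_{j-1}'(b_{j-1})\big)^+\frac{b_{j-1}}{v_{j-1}(b_{j-1})}\le\psi_1\Big(\frac r{\lambda_j}\Big),
\end{equation}
where $\psi_1$ is an explicit function that decreases from $1$ to $1/2$. We use neither. The first makes $R_j$ non-decreasing on $[b_j,b_j+b_{j-1}]$, so that one can take $\gamma_j\ge b_j+b_{j-1}$. When it fails, $\gamma_j=b_j$ and the contract liquidates the pool at the next default.
\end{remark}

\subsection{The verification theorem}

Let $u^*$ be a maximizer of $v_I$ on $[b_I,\gamma_I]$.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:cont} and \ref{a:r} hold.
\begin{itemize}
\item[\rm(i)] For $u\in[b_I,\gamma_I]$, Contract \ref{c} started at $u$ is optimal among the admissible contracts that give utility $u$ to the bank. Its value to the investors is $v_I(u)$.
\item[\rm(ii)] For any reservation utility $x\le\gamma_I$, Contract \ref{c} started at $x\vee u^*$ is optimal in $\mathcal A(x)$.
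\end{itemize}
\end{theorem}

Part (i) is the form in which \cite{PP} proves the result, and part (ii) allows the participation constraint to be slack. We first check that the contract delivers what it promises to the bank, and then bound the investors' utility.

\begin{proposition}\label{p:adm}
Contract \ref{c} is admissible, with bounded penalties, and its continuation utility is $X$.
\end{proposition}

\begin{proof}
The payment rate is bounded, so $\E[D_\tau]<\infty$. Between defaults, $dX_t+dD_t=(rX_t+c_{J_t})\,dt$. By \eqref{bind}, a default lowers $X$ by $b_{J_{t-}}$ on average. Under any $\Pb^k$, the jumps of $X$ therefore have compensator
\[
-\alpha_{J_t}(J_t+\varepsilon k_t)\,b_{J_t}\,dt=-(c_{J_t}+Bk_t)\,dt .
\]
Hence $e^{-rt}X_t+\int_0^te^{-rs}(dD_s+Bk_s\,ds)$ is a $\Pb^k$-martingale, dominated by a multiple of $1+\tau$. As $X_\tau=0$, we obtain $u_0^k=X_0$ for every $k$, so monitoring is incentive-compatible. Taking $k=0$ gives $u_t=X_t$. Finally, \eqref{PK} and \eqref{LL} hold with $h^2_t=y^{J_{t-}}(X_{t-})$ and $h^1_t=X_{t-}-h^2_t$.
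\end{proof}

\begin{proposition}\label{p:bound}
Every admissible contract satisfies $\Pi(D,\theta)\le v_I(u_0)$, with equality for Contract \ref{c}.
\end{proposition}

\begin{proof}
Let $W_t:=w_{J_t}(u_t)$, so that $W_0=w_I(u_0)$ and $W_\tau=0$. By Lemma \ref{l:IC}, the finite variation process $u$ stays in $[b_j,\infty)$ while $J=j$, and $w_j$ is $C^1$ there. Payments lower $u$, so they cannot raise $W$. The chain rule applied to \eqref{dyn} thus gives
\begin{align*}
dW_t\le{}&\big(ru_t+\lambda_{J_t}(u_t-\theta_ty_t)\big)w_{J_t}'(u_t)\,dt\\
&+\big(w_{J_{t-}-1}(y_t)-W_{t-}\big)dN_t-w_{J_{t-}-1}(y_t)\,dH_t .
\end{align*}
All three integrands are bounded, because each $w_j$ is constant beyond $\gamma_j$ and $0\le\theta y\le u$ a.e. As $\E[\tau]<\infty$, we may integrate over $[0,\tau]$, take expectations, and replace $dN$ and $dH$ by their compensators. Then \eqref{IC} and Corollary \ref{c:HJB} yield
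\[
-w_I(u_0)\le\E\Big[\int_0^\tau(ru_t-\mu J_t)\,dt\Big].
\]
By \eqref{surplus}, this is $\Pi(D,\theta)\le v_I(u_0)$.

Under Contract \ref{c}, the process $D$ is continuous and increases only when $u_t=\gamma_{J_t}$, where $w'_{J_t}$ vanishes. Moreover, \eqref{HJB} is an equality. Both inequalities above are then equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (i) combines Propositions \ref{p:adm} and \ref{p:bound}. For part (ii), a contract in $\mathcal A(x)$ has $u_0\ge x\vee b_I$ by Lemma \ref{l:IC}. The function $v_I$ is concave and decreases beyond $\gamma_I$, so its maximum over $[x\vee b_I,\infty)$ is attained at $x\vee u^*$. The same two propositions conclude the proof.
\end{proof}

\begin{remark}
Suppose that a lump sum $d\ge0$ may be paid at time $0$. The bank then gets $u_0+d$ and the investors get at most $v_I(u_0)-d$, which is at most $v_I(u_0+d)$ because $w_I$ is non-decreasing. The theorem is therefore unchanged. For $x>\gamma_I$, it is optimal to pay $x-\gamma_I$ at once and to start Contract \ref{c} at $\gamma_I$.
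\end{remark}

\section{What if the bank is patient?}\label{s:patient}

Nothing above requires $r>0$. If $r=0$, then $R_j$ is non-decreasing and we may take $\gamma_j=b_j+\gamma_{j-1}$. Formula \eqref{defw} gives $w_j(\gamma_j)=\mu/\alpha_j+w_{j-1}(\gamma_{j-1})$, whence
\[
\gamma_I=\sum_{j=1}^Ib_j,\qquad w_I(\gamma_I)=\sum_{j=1}^I\frac{\mu}{\alpha_j}.
\]
Started at $\gamma_I$, the account moves from each threshold to the next, the bank is paid at rate $c_j$ while $j$ loans remain, and the pool is kept until its last default. The first-best surplus is attained, as found in \cite[Section 4]{PP}.

\begin{remark}
A perturbation of this case shows that the second hypothesis in \eqref{extra} is a real restriction. Take $I=4$, $B=\varepsilon$ and $\alpha_1=\alpha_2=\alpha_3=1$. For $r=0$, formulas \eqref{defw} and \eqref{ode} give $w_1(u)=\mu(u\wedge1)$, then $w_2(u)=\mu(1+u-e^{u-2})$ on $[1,2]$, and
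\[
w_3(1)=\mu\,(3-2e^{-1}-e^{-2}),\qquad \frac{w_3'(1)}{w_3(1)}=1-\frac{\mu}{w_3(1)}>0.53 .
\]
For $j\le3$, the functions $w_j/\mu$ depend on $(r,\mu)$ only through $r$ and $r/\mu$, and do so continuously. So for a small $r>0$ and all large $\mu$, the left-hand side of that hypothesis at $j=4$ exceeds $0.52$. Its right-hand side is below $0.52$ if $\alpha_4$ is small. With $r$ and $\alpha_4$ so fixed, all the other hypotheses of \cite{PP} hold for large $\mu$.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:w}{\rm(i)}]
Suppose that $w_{j-1}$ is continuous, concave, non-decreasing, zero at $0$ and constant on $[\gamma_{j-1},\infty)$, as $w_0$ is. Then $R_j$ is continuous and concave, and it is non-increasing beyond $b_j+\gamma_{j-1}$. So $\gamma_j$ exists and maximizes $R_j$ on $[b_j,\infty)$.

It follows that $u\mapsto R_j(u\wedge\gamma_j)$ is concave, non-decreasing, and constant on $[\gamma_j,\infty)$. Each $\phi^j_t$ is affine and increasing, with $\phi^j_t(u)\ge u$. By \eqref{defw}, $w_j$ has the same three properties on $[b_j,\infty)$.

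The map $s\mapsto\phi^j_s(b_j)$ is a $C^1$ diffeomorphism of $[0,\infty)$ onto $[b_j,\infty)$, and the flow property gives
\[
w_j\big(\phi^j_s(b_j)\big)=e^{\lambda_js}\int_s^\infty e^{-\lambda_jt}R_j\big(\phi^j_t(b_j)\wedge\gamma_j\big)\,dt .
\]
Thus $w_j$ is $C^1$ on $[b_j,\infty)$, and differentiating in $s$ gives \eqref{ode}. At $u=b_j$, that equation reads
\[
\lambda_j\big(w_j(b_j)-b_jw_j'(b_j)\big)=j\mu-rb_j+rb_jw_j'(b_j),
\]
and the right-hand side is non-negative by Assumption \ref{a:r}. The linear piece of $w_j$ therefore has slope at least $w_j'(b_j)\ge0$. Hence $w_j$ is concave and non-decreasing on all of $[0,\infty)$.
\end{proof}

Statements (ii) and (iii) are unchanged if $w$ is replaced by $v$, and we prove them in that form. Put
\[
g_j(u):=v_j(u)-v_{j-1}(u)-\frac\mu{\alpha_j}\quad(u\ge0),\qquad
S_j(u):=\frac{v_{j-1}(u)-v_{j-1}(u-b_j)}{b_j}\quad(u\ge b_j).
\]
The concavity of $v_{j-1}$ and equation \eqref{odev} give, respectively,
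\begin{gather}
v_{j-1}'(u)\le S_j(u)\le v_{j-1}'(u-b_j),\qquad u\ge b_j,\label{chord}\\
\Big(1+\frac{ru}{c_j}\Big)v_j'(u)=S_j(u)+\frac{g_j(u)}{b_j},\qquad b_j\le u\le\gamma_j.\label{odeg}
\end{gather}

\begin{proof}[Proof of Proposition \ref{p:w}{\rm(ii)}]
We show that $g_j\le0$ by induction on $j$. The function $g_j$ is negative at $0$, convex on $[0,b_j]$ and non-increasing on $[\gamma_j,\infty)$. It is therefore enough to show $g_j(u)\le0$ at a point $u\in[b_j,\gamma_j]$ which maximizes $g_j$ over $[b_j,\infty)$. At such a point, $v_j'(u)\le p:=v_{j-1}'(u)$. By \eqref{odeg}, it remains to prove that
\[
\Big(1+\frac{ru}{c_j}\Big)p\le S_j(u).
\]
If $p\le0$, this follows from \eqref{chord}. That case includes $j=1$, since $v_0'=-1$.

If $p>0$, then $j\ge2$ and $b_{j-1}\le b_j\le u<\gamma_{j-1}$. We use in turn $c_{j-1}\le c_j$, equation \eqref{odev} for $j-1$, and the induction hypothesis at the point $u-b_{j-1}$:
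\begin{align*}
\Big(1+\frac{ru}{c_j}\Big)p\le\Big(1+\frac{ru}{c_{j-1}}\Big)p
&=\frac{v_{j-1}(u)-v_{j-2}(u-b_{j-1})-\mu/\alpha_{j-1}}{b_{j-1}}\\
&\le\frac{v_{j-1}(u)-v_{j-1}(u-b_{j-1})}{b_{j-1}} .
\end{align*}
The last quotient is at most $S_j(u)$, because $v_{j-1}$ is concave and $b_{j-1}\le b_j$ by Assumption \ref{a:cont}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:w}{\rm(iii)}]
If $u\ge\gamma_j$, then $v_j'(u)=-1\le v_{j-1}'(u-b_j)$. Let now $b_j\le u<\gamma_j$. If $v_j'(u)\ge0$, then \eqref{odeg}, part (ii) and \eqref{chord} give
\[
v_j'(u)\le\Big(1+\frac{ru}{c_j}\Big)v_j'(u)\le S_j(u)\le v_{j-1}'(u-b_j).
\]
If $v_j'(u)<0$, then on $[u,\gamma_j]$ the left-hand side of \eqref{odev} is the product of a positive non-decreasing function and a negative non-increasing one. It is therefore non-increasing, and so is the right-hand side. Taking the right derivative of the latter at $u$ gives $v_j'(u)\le v_{j-1}'(u-b_j)$.
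\end{proof}

\end{document}
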